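\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OMN}{\mathrm{OMN}}

\title{Dynamic Matching with Abandonment Beyond Pairs:\\
Near-Optimal Guarantees for Multiway Matches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic dynamic matching with abandonment when a match may involve up to $k$ agents, as in kidney exchange cycles and pooled rides. For pairs, \citet{arnosti2026} recently showed that the optimal competitive ratio against the omniscient benchmark is $1/2$. We know of no published guarantee for $k\ge3$. We show that no online policy can guarantee more than $1/k$, and we give three guarantees that approach this bound. When all types have the same abandonment rate, a batching policy that needs no knowledge of arrival rates guarantees $\Omega(1/(k\log k))$, which determines the optimal ratio up to a logarithmic factor. When rates are arbitrary and every match requires one agent of a scarce type, the optimal ratio is exactly $1/k$ in the limit. On every instance, a deterministic static priority policy guarantees $2^{1-k}$, so the optimal ratio for three-way exchange lies between $1/4$ and $1/3$.

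The exact result rests on a new prophet inequality for correlated rewards, which we prove by bounding the total influence of individual agents on an optimal stopping value. The static priority result rests on a lower bound on the availability of \emph{sets} of agents, which we derive from Harris's inequality. Whether $\Omega(1/k)$ is achievable on all instances remains open.
\end{abstract}

\section{Introduction}

Many of the markets that motivate dynamic matching with abandonment form groups of more than two participants. Kidney exchange programs arrange three-way cycles, which yield transplants that two-way swaps cannot \citep{roth2007}. Ride-pooling services place several riders in one vehicle \citep{alonso2017}. Online games assemble whole teams from a lobby. In each case, participants arrive at random and leave without notice, and a group can be formed only while all of its members are still there.

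Groups create a difficulty that pairs do not. A waiting agent's worth now depends on who else is waiting, because a valuable group comes together in stages. Each time another member arrives, the planner can spend the partial group on a modest match, or keep it and risk losing one of its members. A planner with foresight knows which partial groups will be completed and spends only the others.

We study this problem in the model of \citet{collina2020} and \citet{aouad2022}, with one change. As in their work, agents of each type arrive according to a Poisson process and abandon after exponential sojourn times that the planner does not observe in advance. The change is that the planner may match any group of at most $k$ waiting agents. The reward is an arbitrary nonnegative function of the members' types, and the goal is to maximize long-run average reward.

\subsection{Competitive Analysis and State of the Art}

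We compare policies with the \emph{omniscient benchmark}, which knows all arrival and departure times. For pairs, the best possible ratio is known. \citet{kessel2022} showed that it is at most $1/2$. After a series of partial results \citep{collina2020,patel2024,amanihamedani2024}, \citet{arnosti2026} attained $1/2$ on every instance with a static priority policy.

The existing guarantees for groups concern other models. If resources are present from the start and independent buyers request at most $k-1$ of them each, the ratio $1/k$ is achievable \citep{ma2020,correa2022}. There, the supply is known in advance. \citet{patel2024} allow random, perishable supply and buyers who take several goods, but their valuations have no complementarities. \citet{pavone2020} allow arbitrary group rewards with adversarial arrivals and a known deadline of $d$ steps. For $k\ge3$ their optimal ratio is $1/d$, which vanishes as more agents wait at once.

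\subsection{Main Result: Foresight Can Be Worth a Factor of $k$}

\begin{quote}
\textbf{Main Result.} \emph{With matches of at most $k$ agents, no online policy is better than $1/k$-competitive, even if all types have the same abandonment rate. Conversely:}
\begin{enumerate}
\item[(i)] \emph{with a common abandonment rate, batching is $1/(2ek\ln 2k)$-competitive;}
\item[(ii)] \emph{with arbitrary rates, if every match contains one agent of a given type, the optimal ratio tends to $1/k$ as that type becomes scarce;}
\item[(iii)] \emph{on every instance, some static priority policy is $2^{1-k}$-competitive.}
\end{enumerate}
\end{quote}

None of these bounds depends on the number of types or on the range of the rewards. Table~\ref{tab:results} compares them with the result for pairs.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Setting & Guarantee & Upper bound & Source\\
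\midrule
Pairs, arbitrary rates & $1/2$ & $1/2$ & \citet{arnosti2026,kessel2022}\\
$k$-way, common rate & $1/(2ek\ln 2k)$ & $1/k$ & Corollary~\ref{cor:batch}\\
$k$-way, scarce anchor type & $1/k$ & $1/k$ & Theorem~\ref{thm:anchor}\\
Three-way, arbitrary rates & $1/4$ & $1/3$ & Theorem~\ref{thm:static}\\
$k$-way, arbitrary rates & $2^{1-k}$ & $1/k$ & Theorem~\ref{thm:static}\\
\bottomrule
\end{tabular}
\caption{Competitive ratios against the omniscient benchmark. The upper bounds in the last four rows come from Theorem~\ref{thm:upper}.}
\label{tab:results}
\end{table}

These results fall short of a complete solution in two ways. For large $k$ and unrestricted rates, our guarantee is exponentially small, while our upper bound is $1/k$. We also make no claim about running time: the batching policy solves a weighted set packing problem, and the static priority policy comes from Brouwer's theorem.

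\medskip\noindent\textbf{Managerial insights.}
When participants are similarly patient, periodic match runs are nearly worst-case optimal, and their frequency can be set from the abandonment rate and $k$ alone. When patience varies widely and groups are small, priority rules still carry a good guarantee. The rules we construct assign an opportunity cost to each partial group, in addition to each individual.

\subsection{Summary of the Techniques}

\noindent\textbf{An upper bound from partial groups.}
We give every partial group a reward that makes an online planner indifferent between using it and waiting. A polynomial potential then limits every online policy to reward rate one. The benchmark collects one unit at each of the $k$ stages of assembly.

\medskip\noindent\textbf{The batching approach: from a trajectory to a snapshot.}
We extend every sojourn by about a $1/k$ fraction of its mean. Each group chosen by the benchmark then stays together for a definite length of time, so it is visible in a snapshot of the market. The extension makes the snapshot only slightly thicker, which changes its value by a constant factor. A batch of duration $O(\log k)$ mean sojourns is nearly as thick as this snapshot.

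\medskip\noindent\textbf{The stopping approach: influence and certificates.}
For one scarce agent, the problem is optimal stopping with correlated rewards. A prophet earns at most the initial stopping value plus the sum of its upward jumps. A maximum principle bounds these jumps in terms of the states at which stopping is optimal. At such a state, only the $k-1$ chosen partners affect the value. This gives the exact constant $1+(k-1)$.

\medskip\noindent\textbf{Static priorities: values for sets of agents.}
Here we build on \citet{arnosti2026}. We use their independence of irrelevant alternatives, their inequality for the stationary distribution, and their idea of choosing values by a fixed-point equation. Their availability bound compares one-dimensional counts and does not apply to groups. We replace that comparison with Harris's inequality, which handles any family of partial groups.

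\subsection{Organization}
Section~\ref{sec:prelim} sets up the model and states the upper bound. Sections~\ref{sec:batch}, \ref{sec:stop} and~\ref{sec:static} prove parts (i), (ii) and (iii), and can be read independently. Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:related} discusses further related work, and Appendix~\ref{app:proofs} contains the proofs that are only sketched in the text.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

Fix $k\ge2$. An instance has a finite set $\cT$ of types. Agents of type $i$ arrive according to a Poisson process of rate $\lambda_i>0$ and have exponential sojourn times of rate $\mu_i>0$, all independently. The market starts empty. An agent is \emph{present} from its arrival until its sojourn time ends, and \emph{available} while it is present and unmatched. Let $\rho_i=\lambda_i/\mu_i$.

The \emph{type vector} of a set of agents is the vector in $\N^{\cT}$ that counts its members of each type. We write $|G|=\sum_iG_i$, let $e_i$ be the $i$-th unit vector, and compare vectors coordinatewise. A \emph{group} is a set of between $2$ and $k$ agents. A group with type vector $G$ has reward $r_G\ge0$, and is \emph{acceptable} if $r_G>0$. For vectors $n$ and $T$, let
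\[
\binom nT=\prod_i\binom{n_i}{T_i},\qquad
m_T=\prod_i\frac{\rho_i^{T_i}}{T_i!},\qquad
\mu(T)=\sum_iT_i\mu_i .
\]
Thus $\binom nT$ counts the subsets with type vector $T$ in a set with type vector $n$.

An \emph{online policy} may, at any time, irrevocably match a group of available agents. It may randomize, and it sees arrivals and abandonments only as they occur. We write $V(\pi)$ for the lower limit, as $t\to\infty$, of the expected reward of $\pi$ on $[0,t]$ divided by $t$.

\subsection{Background on Poisson Processes}

Let $\Xi$ be the Poisson process of agents, each described by its type, arrival time and sojourn time. Let $P(t)$ be the type vector of the agents present at time $t$. Let $P$ be a vector of independent Poisson variables with means $\rho_i$. We use the following standard facts; see \citet{last2017}.

\begin{fact}[Occupancy]\label{fact:occ}
Suppose that type-$i$ agents have independent sojourn times distributed as $S_i$. For $\tau\le t$, the numbers of agents of each type that arrive in $(t-\tau,t]$ and are present at time $t$ are independent Poisson variables with means $\lambda_i\E[\min(S_i,\tau)]$.
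\end{fact}

In particular, $P(t)$ is stochastically dominated by $P$ and converges to it in distribution.

\begin{fact}[Mecke formula]\label{fact:mecke}
For every type vector $T$ and nonnegative measurable $Z$,
\[
\E\sum_{B}Z(\Xi\setminus B)=\E\binom{P(t)}{T}\cdot\E Z(\Xi)\le m_T\,\E Z(\Xi),
\]
where $B$ ranges over the sets of agents with type vector $T$ that are present at time $t$. Likewise, $\E\big[\binom PTf(P)\big]=m_T\,\E f(P+T)$ for every $f\ge0$.
\end{fact}

\begin{fact}[\citealp{harris1960}]\label{fact:harris}
If $f,g:\N^{\cT}\to\mathbb R$ are bounded and nonincreasing, then $\E[f(P)g(P)]\ge\E f(P)\,\E g(P)$.
\end{fact}

We also use the fact that Poisson arrivals see time averages: the expected sum of $f(\text{state just before arrival})$ over the type-$j$ arrivals in $[0,t]$ equals $\lambda_j\int_0^t\E f(\text{state at time }u)\,du$.

\subsection{Benchmark and Guarantee}

A \emph{packing} is a collection of disjoint groups. Consider the packings of the agents that arrive in $[0,t]$ in which the members of each group are simultaneously present at some time. Let $\OMN(t)$ be the expected maximum reward of such a packing, divided by $t$. The \emph{omniscient benchmark} is $\OMN=\limsup_{t\to\infty}\OMN(t)$. A policy is \emph{$c$-competitive} on an instance if $V(\pi)\ge c\cdot\OMN$. Note that the members of a group in such a packing are all present when the last of them arrives.

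\begin{theorem}\label{thm:upper}
Fix $k\ge2$, $\eta>0$, and any abandonment rates for $k+1$ types. There are arrival rates and rewards for which no online policy is $(1/k+\eta)$-competitive.
\end{theorem}

\begin{proof}[Proof sketch]
There are $k$ rare types and one abundant filler type. Each nonempty set $U$ of rare types can be matched, with a filler if $|U|<k$, for a reward $v_U$. We choose the rewards so that $\Phi(n)=\sum_Uv_U\prod_{i\in U}n_i$ has drift at most one in every state. A match lowers $\Phi$ by at least its reward, so $V(\pi)\le1$. The benchmark matches each cluster of rare agents at its largest size, and earns almost one unit from each of the $k$ sizes. The full proof is in Appendix~\ref{app:upper}.
\end{proof}

\section{Batching Approach}\label{sec:batch}

The analysis in this section does not use memorylessness. We therefore let the sojourn time $S_i$ of type $i$ have any distribution with a finite positive mean. Put $\rho_i=\lambda_i\E S_i$ and $s_{\min}=\min_i\E S_i$.

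\begin{definition}[Batching]
The \textbf{batching policy with period $\tau$} acts at times $\tau,2\tau,\dots$. At each of them, it matches a maximum-reward packing of the agents that arrived during the last period and are still present.
\end{definition}

For $\nu\in\mathbb R_{\ge0}^{\cT}$, let $W(\nu)$ be the expected maximum reward of a packing of a random set of agents whose type counts are independent Poisson variables with means $\nu_i$.

\begin{lemma}\label{lem:scale}
The function $W$ is nondecreasing, and $W(\theta\nu)\ge\theta^kW(\nu)$ for $\theta\in[0,1]$.
\end{lemma}
\begin{proof}
Adding agents cannot lower the maximum reward. For the second claim, take an optimal packing of a sample with means $\nu$, and keep each agent independently with probability $\theta$. The kept agents form a sample with means $\theta\nu$, and each group of the packing survives with probability at least $\theta^k$.
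\end{proof}

The next proposition bounds the whole trajectory of the benchmark by one snapshot.

\begin{proposition}\label{prop:snapshot}
$\OMN\le ek\,W(\rho)/s_{\min}$.
\end{proposition}
\begin{proof}
Let $\Delta=s_{\min}/(k-1)$. Call an agent \emph{visible} from its arrival until $\Delta$ time units after its sojourn time ends. By Fact~\ref{fact:occ}, the numbers of visible agents at any time are independent Poisson variables with means at most $\lambda_i(\E S_i+\Delta)\le\frac{k}{k-1}\rho_i$.

Take an optimal omniscient packing for horizon $t$. If the last member of one of its groups arrives at time $u\le t$, then all members of that group are visible throughout $[u,u+\Delta]$. At any fixed time, the groups whose members are all visible form a packing of the visible agents. Integrating over $[0,t+\Delta]$ and using Lemma~\ref{lem:scale},
\[
\Delta\cdot t\cdot\OMN(t)\le(t+\Delta)\,W\Big(\frac{k}{k-1}\rho\Big)
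\le(t+\Delta)\Big(\frac{k}{k-1}\Big)^kW(\rho).
\]
Let $t\to\infty$, and note that $(k-1)\big(\frac k{k-1}\big)^k=k\big(1+\frac1{k-1}\big)^{k-1}\le ek$.
\end{proof}

\begin{theorem}\label{thm:batch}
If $\E[\min(S_i,\tau)]\ge\theta\,\E S_i$ for every type $i$, then batching with period $\tau$ is $\theta^ks_{\min}/(ek\tau)$-competitive.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:occ}, each batch has independent Poisson counts with means at least $\theta\rho_i$. By Lemma~\ref{lem:scale}, the policy earns at least $\theta^kW(\rho)/\tau$ per unit time. Now apply Proposition~\ref{prop:snapshot}.
\end{proof}

For example, if all sojourn times equal the same constant, taking $\tau$ to be this constant gives the ratio $1/(ek)$. For exponential sojourn times, we obtain part (i) of the main result and two extensions.

\begin{corollary}\label{cor:batch}
Suppose that sojourn times are exponential.
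\begin{enumerate}
\item[(a)] If $\max_i\mu_i\le R\min_i\mu_i$, then batching with period $\ln(2k)/\min_i\mu_i$ has ratio at least $1/(2eRk\ln2k)$. In particular, with a common abandonment rate, the optimal competitive ratio lies between $1/(2ek\ln2k)$ and $1/k$.
\item[(b)] If rates differ by a factor of at most $R>1$ within each acceptable group, then some online policy is $1/(4eR^2k\ln2k)$-competitive.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Theorem~\ref{thm:batch} with $\theta=1-1/(2k)$, so that $\theta^k\ge1/2$. The upper bound is Theorem~\ref{thm:upper}. For (b), cut the real line into intervals of length $2\ln R$ with a uniformly random shift, and partition the types by the interval containing $\ln\mu_i$. Each acceptable group lies within one part with probability at least $1/2$. The benchmarks of the parts therefore sum to at least $\OMN/2$ in expectation. Apply (a) to each part, with $R^2$ in place of $R$.
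\end{proof}

\section{Stopping Approach}\label{sec:stop}

We return to exponential sojourn times with arbitrary rates. An instance is \emph{anchored} at type $a$ if every acceptable group contains exactly one agent of type $a$. The anchor might be a vehicle, or a patient who is hard to match. We show that the upper bound $1/k$ is attained as the anchor becomes scarce.

\subsection{A Prophet Inequality for Groups}

In this subsection, all vectors are indexed by the types other than $a$. Let $(P_t)_{t\ge0}$ be the stationary process of present agents, so that $P_t$ is distributed as $P$. With $D_jf(n)=f(n+e_j)-f(n)$, its generator is
\begin{equation}\label{eq:gen}
Lf(n)=\sum_j\lambda_jD_jf(n)-\sum_j\mu_jn_j\,D_jf(n-e_j).
\end{equation}
For bounded $f$, stationarity gives $\E Lf(P)=0$. A direct calculation gives
\begin{equation}\label{eq:commute}
D_jLf=LD_jf-\mu_jD_jf .
\end{equation}

Suppose that one anchor arrives at time $0$ and stays for an independent exponential time $\zeta$ of rate $\mu_a$. In state $n$ it can be matched for the reward
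\[
R(n)=\max\{r_{T+e_a}:T\le n,\ 1\le|T|\le k-1\},
\]
where the maximum of the empty set is zero. Its optimal stopping value is
\[
H(n)=\sup_\tau\E\big[e^{-\mu_a\tau}R(P_\tau)\mid P_0=n\big].
\]
The function $H$ is bounded. It is nondecreasing, because extra agents can be ignored. Let $\sigma=\mu_aH-LH$. The Bellman equation for this problem \citep[see, e.g.,][]{shiryaev1978} says that
\begin{equation}\label{eq:bellman}
H\ge R,\qquad\sigma\ge0,\qquad\sigma(n)=0\ \text{ whenever }H(n)>R(n).
\end{equation}
Since $H$ is bounded and the chain does not explode, it is optimal to stop on first reaching $\{H=R\}$. Averaging the definition of $\sigma$ gives $\E\sigma(P)=\mu_a\E H(P)$.

\begin{lemma}[Total influence]\label{lem:influence}
$\sum_j\lambda_j\,\E D_jH(P)\le(k-1)\,\mu_a\,\E H(P)$.
\end{lemma}
\begin{proof}
Let $u_j=D_jH\ge0$. By \eqref{eq:commute}, $(\mu_a+\mu_j-L)u_j(n)=\sigma(n+e_j)-\sigma(n)$. We claim that
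\begin{equation}\label{eq:maxprinciple}
(\mu_a+\mu_j-L)u_j(n)\le\sigma(n+e_j)\,\one\big(u_j(n)>0\big).
\end{equation}
If $u_j(n)>0$, this follows from $\sigma(n)\ge0$. If $u_j(n)=0$, then $n$ minimizes $u_j$, so $Lu_j(n)\ge0$ and the left side is nonpositive.

Average \eqref{eq:maxprinciple} over $P$, drop the term $\mu_a\E u_j(P)\ge0$, and multiply by $\rho_j$. By Fact~\ref{fact:mecke},
\begin{equation}\label{eq:pivotal}
\lambda_j\,\E u_j(P)\le\E\Big[\sigma(P)\,P_j\,\one\big(H(P)>H(P-e_j)\big)\Big],
\end{equation}
where the expression inside the expectation is zero if $P_j=0$.

Now fix $n$ with $\sigma(n)>0$. By \eqref{eq:bellman}, $H(n)=R(n)$. Choose $T\le n$ with $|T|\le k-1$ and $R(T)=R(n)$. If $n_j>T_j$, then $T\le n-e_j$, so $H(n-e_j)\ge R(T)=H(n)$. Hence
\[
\sum_jn_j\,\one\big(H(n)>H(n-e_j)\big)\le|T|\le k-1 .
\]
Summing \eqref{eq:pivotal} over $j$ gives the bound $(k-1)\E\sigma(P)=(k-1)\mu_a\E H(P)$.
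\end{proof}

\begin{proposition}[Prophet inequality]\label{prop:prophet}
$\E\big[\sup_{t<\zeta}R(P_t)\big]\le k\,\E H(P)$.
\end{proposition}
\begin{proof}
We have $R\le H$, and departures never increase $H$. So $\sup_{t<\zeta}R(P_t)$ is at most $H(P_0)$ plus the sum of the jumps of $H(P_t)$ at the arrivals before $\zeta$. By stationarity, the expectation of this sum is $\mu_a^{-1}\sum_j\lambda_j\E D_jH(P)$. By Lemma~\ref{lem:influence}, this is at most $(k-1)\E H(P)$.
\end{proof}

The rewards $R(P_t)$ can be strongly correlated over time. The proof uses only that $R$ is nondecreasing and that each of its values is certified by at most $k-1$ agents.

\subsection{The Optimal Ratio with a Scarce Anchor}

\begin{theorem}\label{thm:anchor}
Fix an instance anchored at $a$ that has an acceptable group, and let $\lambda_a$ vary while all other parameters stay fixed. There is an online policy $\pi$ with
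\[
V(\pi)\ge\Big(\frac1k-O(\lambda_a)\Big)\OMN .
\]
For every $\eta>0$, there is an anchored instance on which no online policy is $(1/k+\eta)$-competitive for any sufficiently small $\lambda_a$.
\end{theorem}
\begin{proof}[Proof sketch]
Proposition~\ref{prop:prophet} gives $\OMN\le\lambda_ak\,\E H(P)$. The policy runs the optimal stopping rule for each anchor. Another anchor interferes with probability $O(\lambda_a)$. For tightness, we make one rare type in the proof of Theorem~\ref{thm:upper} much more patient than the others. The full proof is in Appendix~\ref{app:anchor}.
\end{proof}

\section{Static Priority Policies}\label{sec:static}

We now allow arbitrary rates and arbitrary rewards. Let $\cU=\{T\in\N^{\cT}:1\le|T|\le k-1\}$. A \emph{static priority policy} gives each type $j$ a fixed ranked list of vectors from $\cU$. When an agent of type $j$ arrives, the policy finds the first $T$ on its list that the available agents can supply. It matches the arrival with the $T_i$ oldest available agents of each type $i$. If there is no such $T$, the arrival waits.

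Let $N(t)$ be the type vector of the available agents. It is a Markov chain with $N(t)\le P(t)$, so it is empty whenever no agent is present. It is therefore positive recurrent on the states reachable from the empty state. Thus $N(t)$ converges in distribution to some $N$, and all moments converge by domination. Let $y_G$ be the stationary rate at which groups with type vector $G$ are matched, and let
\[
y(U)=\sum_Gy_G\binom GU .
\]

\subsection{Availability of Partial Groups}

The first lemma is the independence of irrelevant alternatives of \citet{arnosti2026}, together with its main consequence. Their argument carries over to groups, and we include it for completeness.

\begin{lemma}\label{lem:iia}
\emph{(a)} Deleting from the history any agents that are not matched during $[0,t]$ changes no match made during $[0,t]$.
\emph{(b)} The function $q(n)=\PP(N=n)/\PP(P=n)$ is nonincreasing.
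\end{lemma}
\begin{proof}
For (a), delete one such agent $b$ and use induction over the arrivals. No match occurs when $b$ arrives. Any other match uses agents other than $b$, which remain available and remain the oldest of their types. Deleting $b$ makes no higher-ranked vector feasible, and creates no match where there was none. Repeat for each deleted agent.

For (b), suppose that $N(t)=n+e_i$. By (a), deleting any of the $n_i+1$ available type-$i$ agents gives a history whose state at time $t$ is $n$. Fact~\ref{fact:mecke} with $T=e_i$ therefore gives
\[
(n_i+1)\PP(N(t)=n+e_i)\le\rho_i\PP(N(t)=n).
\]
Let $t\to\infty$. Since $P$ satisfies the same relation with equality, $q(n+e_i)\le q(n)$.
\end{proof}

For a family $\cF\subseteq\cU$ and $T\in\cF$, define
\[
X_\cF(n)=\sum_{T'\in\cF}\binom n{T'},\qquad
\gamma_{T,\cF}=\E\Big[\frac1{X_\cF(P+T)}\Big]\in(0,1].
\]
The event $X_\cF(N)>0$ says that some partial group from $\cF$ is available.

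\begin{lemma}[Availability bound]\label{lem:avail}
For every static priority policy and every $\cF\subseteq\cU$,
\[
\PP\big(X_\cF(N)>0\big)\ge\sum_{T\in\cF}\gamma_{T,\cF}\,\E\binom NT,
\qquad
\PP\big(X_\cF(P)>0\big)=\sum_{T\in\cF}\gamma_{T,\cF}\,m_T .
\]
\end{lemma}
\begin{proof}
Write $\one(X_\cF(n)>0)=\sum_{T\in\cF}\binom nT/X_\cF(n)$, with $0/0=0$. By Fact~\ref{fact:mecke},
\[
\PP\big(X_\cF(N)>0\big)=\sum_{T\in\cF}\E\Big[\binom PT\frac{q(P)}{X_\cF(P)}\Big]
=\sum_{T\in\cF}m_T\,\E\Big[\frac{q(P+T)}{X_\cF(P+T)}\Big].
\]
Both $q(\cdot+T)$ and $1/X_\cF(\cdot+T)$ are bounded and nonincreasing. By Fact~\ref{fact:harris}, the term for $T$ is at least $\gamma_{T,\cF}\,m_T\E q(P+T)=\gamma_{T,\cF}\E\binom NT$. The same calculation with $q\equiv1$ gives the identity.
\end{proof}

When $\cF$ consists of single agents with types in a set $S$, we have $\gamma_{T,\cF}=(1-e^{-\rho(S)})/\rho(S)$, where $\rho(S)=\sum_{i\in S}\rho_i$. This is the availability bound of \citet{arnosti2026}. For pairs, flow balance determines the expected number of available agents. For groups, we use the following substitute.

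\begin{lemma}[Depletion bound]\label{lem:deplete}
For every static priority policy and every $T\in\cU$,
\[
\E\binom NT\ge m_T-\sum_{0\ne U\le T}m_{T-U}\,\frac{y(U)}{\mu(U)} .
\]
\end{lemma}
\begin{proof}[Proof sketch]
If a present set of agents is not entirely available, consider the first match that touched it. This match took a subset with some type vector $U$, and by Lemma~\ref{lem:iia}(a) it would have occurred without the rest of the set. Such subsets are matched at rate $y(U)$ and remain present for mean time $1/\mu(U)$. The full proof is in Appendix~\ref{app:deplete}.
\end{proof}

\subsection{Choosing Values via a Fixed Point}

Give each $U\in\cU$ a \emph{value} $w_U\ge0$. The \emph{score} of a group is its reward minus the values of its subsets of size at most $k-1$:
\[
s_G=r_G-\sum_{U\in\cU}w_U\binom GU .
\]
A static priority policy is \emph{consistent} with $w$ if the list of each type $j$ consists of the vectors $T$ with $s_{T+e_j}>0$, in nonincreasing order of score. For $z\ge0$, let $\cF_j(z)=\{T\in\cU:s_{T+e_j}>z\}$, and define
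\[
b_T(w)=\sum_j\lambda_j\int_0^\infty\gamma_{T,\cF_j(z)}\,\one\big(T\in\cF_j(z)\big)\,dz,
\qquad
F_U(w)=\frac1{\mu(U)}\sum_{T\in\cU:\,T\ge U}m_{T-U}\,b_T(w).
\]
Informally, $b_T$ is the rate at which a waiting partial group $T$ is credited with score, and $F_U$ is the credit put at risk by matching $U$.

\begin{lemma}\label{lem:fixed}
There is a vector $w\ge0$ with $F(w)=w$.
\end{lemma}
\begin{proof}
For $w\ge0$, every score is at most $\max_Gr_G$ and every integrand lies in $[0,1]$. Hence $F$ is nonnegative and bounded, and maps a large box into itself. If each score changes by at most $\delta$, then $\cF_j(z)$ changes only for $z$ in a set of measure at most $\delta|\cU|$. So $F$ is continuous, and Brouwer's theorem applies.
\end{proof}

\begin{theorem}\label{thm:static}
If $F(w)=w$, then every static priority policy consistent with $w$ is $2^{1-k}$-competitive. In particular, the optimal competitive ratio for $k=3$ lies between $1/4$ and $1/3$.
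\end{theorem}
\begin{proof}
Let $c_j(n)=\max\big(\{0\}\cup\{s_{T+e_j}:T\in\cU,\ T\le n\}\big)$ be the best score open to a type-$j$ arrival in state $n$. Then $c_j(n)=\int_0^\infty\one(X_{\cF_j(z)}(n)>0)\,dz$. Integrating Lemma~\ref{lem:avail} over $z$ gives
\begin{equation}\label{eq:surplus}
\sum_j\lambda_j\E c_j(N)\ge\sum_Tb_T\,\E\binom NT,
\qquad
C:=\sum_j\lambda_j\E c_j(P)=\sum_Tb_Tm_T .
\end{equation}

\emph{The policy earns at least $C$.} Each reward is a score plus a sum of values, and a type-$j$ arrival in state $n$ collects the score $c_j(n)$. By \eqref{eq:surplus} and Lemma~\ref{lem:deplete},
\[
V(\pi)=\sum_j\lambda_j\E c_j(N)+\sum_Uw_U\,y(U)
\ge C-\sum_UF_U(w)\,y(U)+\sum_Uw_U\,y(U)=C .
\]

\emph{The benchmark earns at most $2^{k-1}C$.} Split each reward in an omniscient packing in the same way. If the last member of a group has type $j$ and arrives at time $u$, then the score of the group is at most $c_j(P(u^-))$. Since $c_j$ is nondecreasing and each agent is in at most one group, scores contribute at most $C$ per unit time.

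Next, a set of agents with type vector $U$ lies in at most one group of the packing, and only if its members are simultaneously present. Counting each such set when its last member arrives, they form at rate at most
\[
\sum_{j:\,U_j>0}\lambda_jm_{U-e_j}=\sum_j\mu_jU_j\,m_U=\mu(U)\,m_U .
\]
Using $w=F(w)$ and $m_Um_{T-U}=\binom TUm_T$, we obtain
\[
\OMN\le C+\sum_Uw_U\,\mu(U)m_U
=C+\sum_Tb_Tm_T\sum_{0\ne U\le T}\binom TU
=C+\sum_Tb_Tm_T\big(2^{|T|}-1\big)\le2^{k-1}C .
\]
The upper bound for $k=3$ is Theorem~\ref{thm:upper}.
\end{proof}

The proof is unchanged if the reward also depends on the type of the last member to arrive: one replaces $s_{T+e_j}$ by a score indexed by the pair $(T,j)$. With this change and $k=2$, we recover the fixed-point equation and the guarantee of \citet{arnosti2026}, though not their polynomial-time algorithm.

\section{Conclusion}\label{sec:conclusion}

\noindent\textbf{Summary.}
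With matches of up to $k$ agents, foresight can be worth a factor of $k$. This factor is tight up to a logarithm when all types are equally patient, and exactly tight in the limit of a scarce anchor. With no assumption on the instance, static priorities over partial groups lose a factor of at most $2^{k-1}$, which is four for three-way exchange.

\medskip\noindent\textbf{Future directions.}
We conjecture that the optimal ratio is $\Theta(1/k)$ on all instances. A proof would have to combine two sources of loss without multiplying them: the gradual assembly of groups, which Lemma~\ref{lem:influence} controls, and competition among groups for shared members. It would also be valuable to determine the exact ratio for three-way exchange, and to compute the values of Section~\ref{sec:static} in polynomial time for fixed $k$.

\section*{Disclosure of AI Usage}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee or a proof assistant.

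{\small
\begin{thebibliography}{99}

\bibitem[Alonso-Mora et~al.(2017)]{alonso2017}
J.~Alonso-Mora, S.~Samaranayake, A.~Wallar, E.~Frazzoli, and D.~Rus.
On-demand high-capacity ride-sharing via dynamic trip-vehicle assignment. \emph{PNAS}, 2017.

\bibitem[AmaniHamedani et~al.(2024)]{amanihamedani2024}
A.~AmaniHamedani, A.~Aouad, T.~Pollner, and A.~Saberi.
Improved approximations for stationary bipartite matching: Beyond probabilistic independence. arXiv:2411.08218, 2024.

\bibitem[Aouad and Sar{\i}ta\c{c}(2022)]{aouad2022}
A.~Aouad and \"O.~Sar{\i}ta\c{c}.
Dynamic stochastic matching under limited time. \emph{Operations Research}, 2022.

\bibitem[Arnosti et~al.(2026)]{arnosti2026}
N.~Arnosti, R.~Niazadeh, P.~Nuti, and F.~Simon.
Dynamic matching with abandonment: Optimal guarantees via static priority policies. arXiv:2610.12991, 2026.

\bibitem[Ashlagi et~al.(2018)]{ashlagi2018}
I.~Ashlagi, M.~Burq, C.~Dutta, P.~Jaillet, A.~Saberi, and C.~Sholley.
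Maximum weight online matching with deadlines. arXiv:1808.03526, 2018.

\bibitem[Collina et~al.(2020)]{collina2020}
N.~Collina, N.~Immorlica, K.~Leyton-Brown, B.~Lucier, and N.~Newman.
Dynamic weighted matching with heterogeneous arrival and departure rates. In \emph{WINE}, 2020.

\bibitem[Correa et~al.(2022)]{correa2022}
J.~Correa, A.~Cristi, A.~Fielbaum, T.~Pollner, and S.~M. Weinberg.
Optimal item pricing in online combinatorial auctions. In \emph{IPCO}, 2022.

\bibitem[Gupta(2024)]{gupta2024}
V.~Gupta. Greedy algorithm for multiway matching with bounded regret. \emph{Operations Research}, 2024.

\bibitem[Harris(1960)]{harris1960}
T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 1960.

\bibitem[Immorlica et~al.(2020)]{immorlica2020}
N.~Immorlica, S.~Singla, and B.~Waggoner.
Prophet inequalities with linear correlations and augmentations. arXiv:2001.10600, 2020.

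\bibitem[Kerimov et~al.(2024)]{kerimov2024}
S.~Kerimov, I.~Ashlagi, and I.~Gurvich.
Dynamic matching: Characterizing and achieving constant regret. \emph{Management Science}, 2024.

\bibitem[Kessel et~al.(2022)]{kessel2022}
K.~Kessel, A.~Saberi, A.~Shameli, and D.~Wajc.
The stationary prophet inequality problem. In \emph{EC}, 2022.

\bibitem[Krengel and Sucheston(1978)]{krengel1978}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.

\bibitem[Last and Penrose(2017)]{last2017}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Ma et~al.(2020)]{ma2020}
Y.~Ma, P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu.
An approximation algorithm for network revenue management under nonstationary arrivals. \emph{Operations Research}, 2020.

\bibitem[MacRury et~al.(2026)]{macrury2026}
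C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.

\bibitem[Nguyen and Bu\v{s}i\'c(2026)]{nguyen2026}
D.~D. Nguyen and A.~Bu\v{s}i\'c.
Stability in stochastic hypergraph matching III: General reneging. arXiv:2609.15532, 2026.

\bibitem[Patel and Wajc(2024)]{patel2024}
N.~Patel and D.~Wajc. Combinatorial stationary prophet inequalities. In \emph{SODA}, 2024.

\bibitem[Pavone et~al.(2020)]{pavone2020}
M.~Pavone, A.~Saberi, M.~Schiffer, and M.~Tsao.
Online hypergraph matching with delays. arXiv:2009.12022, 2020.

\bibitem[Roth et~al.(2007)]{roth2007}
A.~E. Roth, T.~S\"onmez, and M.~U. \"Unver.
Efficient kidney exchange: Coincidence of wants in markets with compatibility-based preferences. \emph{American Economic Review}, 2007.

\bibitem[Shiryaev(1978)]{shiryaev1978}
A.~N. Shiryaev. \emph{Optimal Stopping Rules}. Springer, 1978.

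\bibitem[Yan and Varma(2026)]{yan2026}
C.~Yan and S.~M. Varma. Impatience makes matching NP-hard. arXiv:2611.20234, 2026.

\end{thebibliography}}

\appendix

\section{Further Related Work}\label{app:related}

\noindent\textbf{Dynamic matching with abandonment.}
A parallel line of work compares pairwise policies with the optimal online policy \citep{aouad2022,amanihamedani2024}. \citet{yan2026} show that even the value of that policy is NP-hard to approximate within some constant. Our guarantees also hold against this weaker benchmark, but our upper bound does not apply to it.

\medskip\noindent\textbf{Multiway matching queues.}
Without abandonment, multiway matching admits policies with bounded regret under a general position condition \citep{kerimov2024,gupta2024}. With abandonment, \citet{nguyen2026} study the stability of hypergraph matching systems, rather than their reward.

\medskip\noindent\textbf{Batching.}
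The policy of Section~\ref{sec:batch} is standard. \citet{ashlagi2018} analyze it for pairs with known deadlines, and \citet{pavone2020} for groups. Both analyses cover an offline solution by several batchings. Our snapshot bound is a covering argument in the same spirit. It uses Poisson thinning to remove the dependence on the number of waiting agents.

\medskip\noindent\textbf{Prophet inequalities.}
For $k=2$, Proposition~\ref{prop:prophet} is a stationary form of the inequality of \citet{krengel1978}; see also \citet{kessel2022}. \citet{immorlica2020} consider rewards that are linear in independent features, and bound the ratio up to constants in terms of sparsity. The last step of Lemma~\ref{lem:influence} uses the familiar fact that a certificate contains every pivotal variable. The ratio $1/k$ also arises for independent requests that each use $k-1$ known resources \citep{ma2020,correa2022,macrury2026}. There, it reflects competition for resources. In Theorem~\ref{thm:upper}, it comes from the gradual assembly of a single group.

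\section{Omitted Proofs}\label{app:proofs}

\subsection{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call types $1,\dots,k$ \emph{rare} and the remaining type the \emph{filler}. Let the rare types have any arrival rates $\lambda_i\in(0,\varepsilon]$, and let the filler have arrival rate $1/\varepsilon$. Below, $o(1)$ refers to $\varepsilon\to0$ with the abandonment rates fixed, and is uniform in $\lambda_1,\dots,\lambda_k$. For $U\subseteq[k]$, write $x^U=\prod_{i\in U}x_i$ and $\mu(U)=\sum_{i\in U}\mu_i$.

\medskip\noindent\emph{The rewards.}
Start $k$ independent exponential clocks with rates $\mu_1,\dots,\mu_k$. Let $p_U$ be the probability that, at some time, $U$ is exactly the set of clocks that have not yet rung. Then
\begin{equation}\label{eq:clocks}
\sum_{|U|=s}p_U=1\quad(1\le s\le k),
\qquad
p_U=\sum_{j\notin U}p_{U\cup\{j\}}\frac{\mu_j}{\mu(U\cup\{j\})}\quad(U\ne[k]).
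\end{equation}
For nonempty $U$, let $v_U=p_U/(\rho^U\mu(U))$. There is one acceptable type vector for each nonempty $U\subseteq[k]$, with reward $v_U$. It consists of one agent of each type in $U$, together with one filler if $U\ne[k]$.

\medskip\noindent\emph{Every online policy has $V(\pi)\le1$.}
Let $\Phi(n)=\sum_{U\ne\emptyset}v_Un^U$. The drift of $\Phi$ due to arrivals and abandonments is given by the operator in \eqref{eq:gen}:
\[
L\Phi(n)=\sum_{U\ne\emptyset}v_U\Big(\sum_{j\in U}\lambda_jn^{U\setminus\{j\}}-\mu(U)n^U\Big).
\]
The constant term is $\sum_j\lambda_jv_{\{j\}}=\sum_jp_{\{j\}}=1$. For $\emptyset\ne U\ne[k]$, the coefficient of $n^U$ is
\[
\sum_{j\notin U}\lambda_jv_{U\cup\{j\}}-\mu(U)v_U
=\frac1{\rho^U}\Big(\sum_{j\notin U}p_{U\cup\{j\}}\frac{\mu_j}{\mu(U\cup\{j\})}-p_U\Big)=0
\]
by \eqref{eq:clocks}. The coefficient of $n^{[k]}$ is negative. Hence $L\Phi\le1$ in every state.

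Matching the group for $U$ lowers $n^U$ by at least one and raises no other monomial. It therefore lowers $\Phi$ by at least its reward. Let $N(t)$ be the type vector of the available agents under the policy. Since $N(t)\le P(t)$, all terms are integrable, and Dynkin's formula gives
\[
0\le\E\Phi(N(t))\le t-\E[\text{reward on }[0,t]] .
\]

\medskip\noindent\emph{The benchmark is at least $(1-o(1))k$.}
A \emph{cycle} begins when a rare agent arrives and finds no rare agent present, and ends when none is present again. An \emph{event} is the arrival of a rare agent or the end of its sojourn. For a set $U$ of size $s\ge1$, call a cycle a \emph{$U$-cycle} if the following three conditions hold:
\begin{itemize}
\item its first $s$ events are arrivals, one of each type in $U$;
\item its next event is a departure;
\item a filler arrives between events $s$ and $s+1$.
\end{itemize}
A cycle is a $U$-cycle for at most one $U$. Each $U$-cycle contains a simultaneously present group with reward $v_U$, and the groups from different cycles are disjoint.

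Fix an ordering $i_1,\dots,i_s$ of $U$, and let $U_\ell=\{i_1,\dots,i_\ell\}$. No rare agent is present for a $1-o(1)$ fraction of the time, so cycles that begin with type $i_1$ occur at rate $(1-o(1))\lambda_{i_1}$. After the arrivals $i_1,\dots,i_\ell$, the next event is an arrival of type $i_{\ell+1}$ with probability
\[
\frac{\lambda_{i_{\ell+1}}}{\mu(U_\ell)+\sum_{i\le k}\lambda_i}=(1-o(1))\frac{\lambda_{i_{\ell+1}}}{\mu(U_\ell)} .
\]
Given the first $s$ arrivals, the last two conditions hold with probability $1-o(1)$. By the renewal-reward theorem, $U$-cycles therefore occur at rate
\[
(1-o(1))\,\lambda^U\sum_{\text{orderings}}\ \prod_{\ell=1}^{s-1}\frac1{\mu(U_\ell)}
=(1-o(1))\,\rho^U\mu(U)\sum_{\text{orderings}}\ \prod_{\ell=1}^{s}\frac{\mu_{i_\ell}}{\mu(U_\ell)} .
\]
The last product is the probability that the clocks in $U$ ring in the order $i_s,\dots,i_1$, so the last sum equals one. Thus $U$-cycles contribute reward at rate $(1-o(1))p_U$. By \eqref{eq:clocks}, $\OMN\ge(1-o(1))\sum_{U\ne\emptyset}p_U=(1-o(1))k$. Taking $\varepsilon$ small completes the proof.
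\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:stop}}\label{app:anchor}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let $h=\E H(P)$. This number does not depend on $\lambda_a$, and it is positive because there is an acceptable group.

\medskip\noindent\emph{The benchmark.}
Every acceptable group contains an anchor. Its reward is at most the largest value that $R$ takes, on the present agents of the other types, during that anchor's sojourn. Those agents are independent of the anchors and are dominated by the stationary process. Since $R$ is nondecreasing, Proposition~\ref{prop:prophet} gives $\OMN\le\lambda_akh$.

\medskip\noindent\emph{The policy.}
The policy tracks the present agents of the other types, including those that it has already matched. It does so by drawing a fresh exponential remaining sojourn time for each matched agent, which by memorylessness gives the process of present agents its correct law. For each anchor, it waits until this process first reaches $\{H=R\}$. If the anchor is still present, the policy selects present agents that attain $R$, and makes the match if they are all available.

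Consider an anchor that arrives at time $t$ and has sojourn time $\zeta$. If the selected agents were always available, its expected reward would be $\E H(P(t))$, which tends to $h$. Let $A$ be the largest age of a present agent of another type at time $t$, or zero if there is none. Bounding $A$ by the sum of the ages gives $\E A\le\sum_{j\ne a}\lambda_j/\mu_j^2$.

Every selected agent arrived no earlier than $t-A$. It can therefore be unavailable only if another anchor was present at some time in $[t-A,t+\zeta]$. The other anchors are independent of $A$ and $\zeta$, so the expected number of such anchors is at most $\lambda_a(\E A+2/\mu_a)$. Hence
\[
V(\pi)\ge\lambda_a(h-K\lambda_a),
\qquad
K=\Big(\frac2{\mu_a}+\sum_{j\ne a}\frac{\lambda_j}{\mu_j^2}\Big)\max_Gr_G .
\]
Together with the bound on $\OMN$, this gives $V(\pi)\ge\big(\frac1k-\frac{K}{kh}\lambda_a\big)\OMN$.

\medskip\noindent\emph{Tightness.}
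Take the instance from Appendix~\ref{app:upper}, and keep only the groups with $1\in U$. It is anchored at type $1$. Removing groups preserves $V(\pi)\le1$, and the same count of cycles gives $\OMN\ge(1-o(1))\sum_{U\ni1}p_U$.

Fix $\delta>0$, and choose $\mu_1$ so small that clock $1$ rings last with probability at least $1-\delta$. Then $\sum_{U\ni1}p_U\ge(1-\delta)k$. Next choose $\varepsilon$ small enough that $\OMN\ge(1-2\delta)k$, and set $\lambda_i=\varepsilon$ for $2\le i\le k$. These bounds hold for every $\lambda_1\le\varepsilon$. All remaining rewards are proportional to $1/\lambda_1$, so multiplying them by $\lambda_1$ makes them independent of $\lambda_1$ and changes no ratio. Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:static}}\label{app:deplete}

\begin{proof}[Proof of Lemma~\ref{lem:deplete}]
Fix a time $t$. For a history $\xi$ and $U\in\cU$, let $Z_U(\xi)$ count the sets of agents with type vector $U$ that are present at time $t$ and are contained in a single group that the policy matches during $[0,t]$ on $\xi$.

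Consider a set $A$ with type vector $T$ that is present at time $t$ but not entirely available. Let $u\le t$ be the time of the first match that involves a member of $A$. Let $A'$ be the set of members of $A$ in that match, let $U\ne0$ be its type vector, and put $B=A\setminus A'$. At most one match is made at any time, so no agent of $B$ is matched during $[0,u]$. By Lemma~\ref{lem:iia}(a), the same match is made on the history $\Xi\setminus B$. Hence $A'$ is counted by $Z_U(\Xi\setminus B)$. Since the pair $(A',B)$ determines $A$,
\[
\binom{P(t)}T-\binom{N(t)}T\le\sum_{0\ne U\le T}\ \sum_BZ_U(\Xi\setminus B),
\]
where $B$ ranges over the present sets with type vector $T-U$, and is empty if $U=T$. By Fact~\ref{fact:mecke},
\begin{equation}\label{eq:deplete}
\E\binom{N(t)}T\ge\E\binom{P(t)}T-\sum_{0\ne U\le T}m_{T-U}\,\E Z_U(\Xi).
\end{equation}

Let $y_G(u)$ be the expected rate of matches with type vector $G$ at time $u$. It is bounded, and it tends to $y_G$ because $N(u)$ converges in distribution. Given everything observed up to a match at time $u$, the remaining sojourn times of the matched agents are independent exponentials. Therefore
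\[
\E Z_U(\Xi)=\int_0^t\sum_Gy_G(u)\binom GU\,e^{-\mu(U)(t-u)}\,du\ \longrightarrow\ \frac{y(U)}{\mu(U)}
\qquad\text{as }t\to\infty .
\]
Finally, $\E\binom{P(t)}T\to m_T$ and $\E\binom{N(t)}T\to\E\binom NT$. Letting $t\to\infty$ in \eqref{eq:deplete} proves the lemma.
\end{proof}

\end{document}
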